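\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcounter{alph}
\renewcommand{\thealph}{\Alph{alph}}
\newtheorem{theo}[alph]{Theorem}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}

\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ess}{\operatorname{ess}}

\begin{document}

\title[Radial fields and geometric finiteness]
{On radial vector fields and the spectrum of geometrically finite orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ballmann and Polymerakis:
near infinity, every geometrically finite orbifold carries a vector field
whose covariant derivative resembles the Hessian of a Busemann function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

A bounded vector field which expands in sufficiently many directions
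forces a gap in the spectrum of the Hodge-Laplacian.
For a gap in the essential spectrum,
it is enough to have such a field outside of a compact set.
Ballmann and Polymerakis \cite{BP20} constructed fields of this kind
on all geometrically finite orbifolds of pinched negative curvature.
We show that their theorem follows from the definition of geometric finiteness
and the classical Hessian comparison, by one formula and a compactness argument.

Throughout, $X$ is a Hadamard manifold of dimension $m$
whose sectional curvatures lie in $[-b^2,-a^2]$, where $0<a\le b$,
and $O=\Gamma\backslash X$ is its quotient by a discrete group of isometries.
The ideal boundary $X_\iota$ of $X$ splits into the \emph{limit set} $\Lambda$
and the \emph{domain of discontinuity} $\Omega$ of $\Gamma$.
Bowditch \cite{Bo95} calls $O$ \emph{geometrically finite}
if the ends of $\Gamma\backslash(X\cup\Omega)$ are finite in number and parabolic;
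see Section~\ref{secends}.
We call $O$ \emph{hyperbolic} if $X$ is a hyperbolic space
over $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$,
scaled to have maximal sectional curvature $-1$,
and then write $d=\dim_{\mathbb R}\mathbb F$.

Given a flat Riemannian vector bundle $F$ over $O$,
we write $\lambda_k^{\ess}(O,F)$ for the infimum of the essential spectrum
of the Hodge-Laplacian on $F$-valued $k$-forms.
The vector fields in question were devised for the following two results,
which comprise \cite[Theorems A--C]{BP20}.

\begin{theo}\label{thmspec}
Let $O$ be geometrically finite and $0\le k\le m$.
Set $c=(m-k-1)a-kb$ or, if $O$ is hyperbolic, $c=m+d-2-2k-2\min\{k,d-1\}$.
If $c>0$, then
\begin{align*}
	\lambda_k^{\ess}(O,F),\ \lambda_{m-k}^{\ess}(O,F) \ge c^2/4.
\end{align*}
\end{theo}

Estimates of this type go back to Donnelly and Xavier \cite{DX84} for $O=X$
and to Ballmann and Br\"uning \cite{BB01} for manifolds of finite volume.
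Mazzeo and Phillips \cite{MP90} treat forms on geometrically finite real hyperbolic manifolds,
and Hamenst\"adt \cite{Ha04} and Li \cite{Li20} treat functions.
In the later article \cite{BP24},
Ballmann and Polymerakis compare the essential spectra of $O$ and $X$ directly,
which gives sharper bounds in the hyperbolic case.

\begin{theo}\label{thmsub}
Let $O$ be geometrically finite and hyperbolic,
$P\looparrowright O$ a properly immersed suborbifold of real dimension $n$,
and $F$ a flat Riemannian vector bundle over $P$.
Then $\lambda_0^{\ess}(P,F)$ and $\lambda_n^{\ess}(P,F)$ are at least
\begin{enumerate}
\item
$(n-1)^2/4$ if $\mathbb F=\mathbb R$ and $P$ is minimal;
\item
$n^2/4$ if $\mathbb F=\mathbb C$ and $P$ is complex,
or if $\mathbb F=\mathbb H$ and $P$ is quaternion-K\"ahler.
\end{enumerate}
\end{theo}

Both results rest on the main theorem of \cite{BP20}, Theorem D there,
which is the subject of this article.
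We prove it in the following form.

\begin{theo}[Main result]\label{mainthm}
Let $O$ be geometrically finite and $x_0\in O$.
Then there is a $C^1$ vector field $V$ on $O\setminus\{x_0\}$ with the following property.
For each $\ve>0$, there is a compact set $C\subseteq O$ containing $x_0$ such that
\begin{enumerate}
\item\label{m1}
$1-\ve<|V|\le1$ on $O\setminus C$;
\item\label{m2}
at every point of $O\setminus C$,
the symmetric part of $\nabla V$ has a simple eigenvalue in $(-\ve,\ve)$,
whose eigenline makes an angle less than $\ve$ with $V$,
and its remaining eigenvalues lie in $(a-\ve,b+\ve)$;
\item\label{m3}
if $O$ is hyperbolic, then $\sup_{O\setminus C}\|\nabla V-|R(.,V)V|^{1/2}\|<\ve$.
\end{enumerate}
\end{theo}

This is slightly more than is asserted in \cite{BP20},
where $V$ depends on $\ve$, is locally Lipschitz,
and satisfies the estimates almost everywhere.

The original proof starts from the distance function to the convex core.
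This function is only $C^{1,1}$, and its Hessian is controlled, almost everywhere,
by Riccati equations with singular initial values.
Its gradient is then joined to gradients of Busemann functions,
with the help of the Margulis lemma
and of Bowditch's results on convex hulls near parabolic points.

None of these tools is needed here.
We cover the complement of the parabolic ends
by the translates $gK$ of a compact set $K\subseteq X\cup\Omega$.
Near $gK$, we use the unit field pointing away from the orbit point $go$,
where $o$ is a lift of $x_0$.
In a parabolic end, we use the unit field pointing away from the parabolic point.
Then $V$ is a weighted mean of these fields; see \eqref{defv}.
Near a point of $\Omega$ only finitely many of them occur,
and their differences tend to zero at that point.
Compactness does the rest,
and elementary groups require no separate treatment.

One idea is retained from \cite[Section 5.3]{BP20}:
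interpolating between nearby vector fields with Lipschitz weights
produces only a small error in the derivative.
Partitions of unity which extend to $\Omega$ are used
by Li \cite[Section 5.2]{Li20} in the locally symmetric case,
and partitions of unity adapted to the geometry at infinity are also central in \cite{BP24}.
The simplification comes from replacing the convex core by an orbit
and from confining the interpolation to a compact part of $\Gamma\backslash(X\cup\Omega)$.

\subsection{Structure of the article}
Section~\ref{secrad} is about radial vector fields and their convex combinations.
In Section~\ref{secends}, we spell out the part of Bowditch's definition that we use.
The proof of Theorem~\ref{mainthm} is completed in Section~\ref{secv}.
Section~\ref{secapp} recalls the known passage from there
to Theorems~\ref{thmspec} and~\ref{thmsub}.
No result of \cite{BP20} or \cite{BP24} is used.

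\section{Radial vector fields}
\label{secrad}

Fix $o\in X$, and give $X_c=X\cup X_\iota$ the cone topology \cite[Section 2]{EO73}.
Thus the map
\begin{align}\label{ball}
	h\colon X\to T_oX, \qquad h(\exp_ov)=v/\sqrt{1+|v|^2},
\end{align}
extends to a homeomorphism from $X_c$ onto the closed unit ball.
On $X$, it is smooth and $1$-Lipschitz, since $\exp_o^{-1}$ does not increase distances.

For a tangent vector $v\ne0$, let $\Pi(v)$ be the orthogonal projection onto $v^\perp$.
If $X$ is a hyperbolic space, we also set $A(v)=|R(.,v)v|^{1/2}$.

For $z\in X_c$, the \emph{radial field} $V_z$ with \emph{center} $z$
is the unit vector field on $X\setminus\{z\}$ which points away from $z$.
It is the gradient of the distance from $z$ if $z\in X$,
and of a Busemann function if $z\in X_\iota$.
Isometries $g$ of $X$ satisfy $g_*V_z=V_{gz}$.

We use the following classical facts.
The field $V_z$ is $C^1$, its covariant derivative is symmetric,
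and Hessian comparison gives
\begin{align}\label{hess}
	a\,\Pi(V_z) \le \nabla V_z \le b\coth(br)\,\Pi(V_z)
\end{align}
at $x$, where $r=d(x,z)\in(0,\infty]$ and $\coth\infty=1$.
In a hyperbolic space, the Jacobi equation has constant coefficients.
Solving it shows that $\nabla V_z=\kappa\coth(\kappa r)$
on the eigenspace of $A(V_z)$ for the eigenvalue $\kappa\in\{1,2\}$,
and both endomorphisms annihilate $V_z$.
Hence, in this case,
\begin{align}\label{hesshyp}
	\|\nabla V_z-A(V_z)\| \le 2(\coth r-1).
\end{align}
For $z\in X_\iota$, these facts follow from those for centers in $X$
by \cite[Proposition 3.1]{HI77} and its proof:
$V_z$ is $C^1$, and $\nabla V_z|_x$ is the limit of $\nabla V_y|_x$
as $y$ tends to $z$ along the ray from $x$.

Our first lemma is a form of the visibility property of \cite{EO73}.
It is quickly derived from \eqref{hess}.

\begin{lem}\label{lemvis}
Let $\xi\in X_\iota$ and $z\in X_c\setminus\{\xi\}$.
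Then $|V_z(x)-V_o(x)|\to0$ as $x\in X$ tends to $\xi$.
\end{lem}

\begin{proof}
Fix $s>0$, with $s>d(o,z)$ if $z\in X$.
For $y\in X_c\setminus\{o\}$,
let $c_y$ be the unit speed ray from $o$ in the direction of $y$,
and set $u_y(t)=\la V_z,\dot c_y(t)\ra$ for $t\ge s$.
By \eqref{hess},
\begin{align*}
	u_y' = \la\nabla_{\dot c_y}V_z,\dot c_y\ra \ge a(1-u_y^2).
\end{align*}
The ray $c_\xi|_{[s,\infty)}$ neither contains $z$ nor ends at $z$, so $u_\xi(s)>-1$.
By continuity, there is a $\tau\in\mathbb R$ such that $u_x(s)>\tanh(as-\tau)$
for all $x$ near $\xi$.
Since $\tanh(at-\tau)$ solves $u'=a(1-u^2)$,
we get $u_x(t)\ge\tanh(at-\tau)$ for these $x$ and all $t\ge s$.
With $t=d(o,x)$, this reads
\begin{align*}
	\la V_z(x),V_o(x)\ra \ge \tanh(a\,d(o,x)-\tau),
\end{align*}
and the right hand side tends to $1$ as $x\to\xi$.
\end{proof}

Let $0<\delta<1$, let $V$ be a $C^1$ vector field on an open subset of $X$,
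and let $S$ be the symmetric part of $\nabla V$.
We call $V$ \emph{$\delta$-horospherical at $x$} if, at $x$,
\begin{align}\label{horo}
	|V|>1-\delta, \qquad a\,\Pi(V)-\delta < S < b\,\Pi(V)+\delta,
\end{align}
and, in case $X$ is a hyperbolic space, also $\|\nabla V-A(V)\|<\delta$.
This is an open condition on $x$.
By \eqref{hess} and \eqref{hesshyp},
radial fields with center in $X_\iota$ satisfy it everywhere.

\begin{lem}\label{lemmean}
Let $\xi\in X_\iota$ and $z_1,\dots,z_n\in X_c\setminus\{\xi\}$.
Suppose that $V=\sum t_jV_{z_j}$ on the intersection of $X$ with a neighborhood of $\xi$,
where the $t_j\ge0$ are $C^1$ functions with bounded gradients and $\sum t_j=1$.
Then $V$ is $\delta$-horospherical at all $x\in X$ sufficiently close to $\xi$.
\end{lem}

\begin{proof}
All limits refer to $x\to\xi$.
Since $\sum dt_j=0$, Lemma~\ref{lemvis} gives
\begin{align}\label{error}
	\nabla V-\sum t_j\nabla V_{z_j} = \sum dt_j\otimes(V_{z_j}-V_o) \to 0.
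\end{align}
It also gives $|V-V_{z_j}|\to0$ for each $j$.
Therefore $|V|\to1$ and $\|\Pi(V)-\Pi(V_{z_j})\|\to0$.
In a hyperbolic space, $\|A(V)-A(V_{z_j})\|\to0$ as well,
because $A$ is uniformly continuous on the unit ball of $T_oX$ and $X$ is homogeneous.

Now each $d(x,z_j)$ is infinite or tends to infinity.
Hence \eqref{hess} and, in the hyperbolic case, \eqref{hesshyp} show that
\begin{align*}
	a\,\Pi(V)-\delta/2 \le \nabla V_{z_j} \le b\,\Pi(V)+\delta/2
	\quad\text{and}\quad
	\|\nabla V_{z_j}-A(V)\|\le\delta/2,
\end{align*}
respectively, for $x$ close to $\xi$.
These inequalities pass to the convex combination $\sum t_j\nabla V_{z_j}$,
and the lemma follows from \eqref{error}.
\end{proof}

\section{Parabolic ends}
\label{secends}

The limit set $\Lambda$ consists of the accumulation points of $\Gamma o$ in $X_c$.
The group $\Gamma$ acts properly discontinuously
on the open subset $Y=X\cup\Omega=X_c\setminus\Lambda$ of $X_c$;
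that is, the translates of a compact subset of $Y$ form a locally finite family in $Y$
\cite[Section 3]{Bo95}.
Let $\pi\colon Y\to M_c=\Gamma\backslash Y$ be the projection.

By definition, $O$ is geometrically finite if $M_c$ has finitely many ends
and each of them has a \emph{standard cusp region} as a neighborhood
\cite[pp.\,264--265]{Bo95}.
Such a region is the image of a certain subset of $Y$
which is precisely invariant under the stabilizer of a parabolic fixed point $q\in\Lambda$.
Its shape is irrelevant for us.
Passing to the interior, we retain only that the end has a neighborhood $\pi(U_q)$,
where $U_q\subseteq Y$ is open and, for $g\in\Gamma$,
\begin{align}\label{precise}
	gU_q\cap U_q\ne\emptyset \quad\Longrightarrow\quad gq=q.
\end{align}

\begin{lem}\label{lemends}
If $O$ is geometrically finite, then $Y=\Gamma K\cup U$,
where $K\subseteq Y$ is compact, $U\subseteq Y$ is open and $\Gamma$-invariant,
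and there is a locally constant $\Gamma$-equivariant map $p\colon U\to\Lambda$.
\end{lem}

\begin{proof}
Choose $q$ and $U_q$ for each of the finitely many ends.
Shrinking $U_q$ preserves \eqref{precise},
so we may take the neighborhoods $\pi(U_q)$ to be pairwise disjoint.
Let $U$ be the union of all the $gU_q$; it is empty if there are no ends.
Set $p=gq$ on $gU_q$.
This is consistent by disjointness and \eqref{precise}.
Since $\pi(U)$ is an open neighborhood of every end, $M_c\setminus\pi(U)$ is compact.
Since $Y$ is locally compact and $\pi$ is open,
this set is contained in $\pi(K)$ for some compact $K\subseteq Y$.
\end{proof}

\section{Construction of the vector field}
\label{secv}

Let $O$ be geometrically finite, and take the base point $o\in X$ to be a lift of $x_0$.
Choose $K$, $U$, and $p$ as in Lemma~\ref{lemends}, and add $o$ to $K$.

The compact sets $h(K)$ and $h(\Lambda)$ are disjoint, where $h$ is the map \eqref{ball}.
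Choose a smooth function $\chi\colon T_oX\to[0,1]$
which is $1$ near $h(K)$ and $0$ near $h(\Lambda)$, and set $\vf=\chi\circ h$.
Then $\vf=1$ near $K$, the support $L$ of $\vf$ is a compact subset of $Y$,
and $\vf$ is smooth with bounded gradient on $X$.
On $Y$, define
\begin{align*}
	\vf_g=\vf\circ g^{-1}, \qquad
	\psi=\prod_{g\in\Gamma}(1-\vf_g), \qquad
	\Phi=\psi+\sum_{g\in\Gamma}\vf_g.
\end{align*}
Product and sum are locally finite, since $\vf_g$ has support $gL$.
The functions $\psi$ and $\Phi$ are $\Gamma$-invariant,
$\psi$ vanishes near $\Gamma K\supseteq Y\setminus U$,
and $\Phi\ge1$ because $\psi\ge1-\sum\vf_g$.
For $x\in X\setminus\Gamma o$, set
\begin{align}\label{defv}
	V(x) = \frac1{\Phi(x)}\Big(\psi(x)V_{p(x)}(x)+\sum_{g\in\Gamma}\vf_g(x)V_{go}(x)\Big),
\end{align}
where the first term is read as zero outside of $U$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Every point of $Y$ has a neighborhood which meets only finitely many of the $gL$
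and on which $\psi$ vanishes or $p$ is defined and constant.
On such a neighborhood, \eqref{defv} is a finite convex combination
of radial fields with centers in $\Gamma o\cup\Lambda$.
Its coefficients $\psi/\Phi$ and $\vf_g/\Phi$ are smooth and have bounded gradients there,
since $\Phi\ge1$ and only finitely many $\vf_g$ are involved.
In particular, $V$ is $C^1$ with $|V|\le1$,
and Lemma~\ref{lemmean} applies at every $\xi\in\Omega$.
Moreover, $V$ is $\Gamma$-invariant,
because $p$ is equivariant and $\Gamma$ permutes the terms of the sum.
Thus $V$ descends to $O\setminus\{x_0\}$.

We may assume that $\ve<1$, and we set $\delta=\frac12\min\{\ve,a\sin^2\ve\}$.
Let $B\subseteq X$ consist of $\Gamma o$
and the points at which $V$ is not $\delta$-horospherical.
Then $B$ is closed in $X$ and $\Gamma$-invariant.
We claim that $C=\Gamma\backslash B$ is compact.

The set $\Gamma L$ is closed in $Y$ and contains $\Gamma o$.
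Outside of it, $V$ agrees locally with a radial field with center in $\Lambda$
and is therefore $\delta$-horospherical.
Hence $B\subseteq\Gamma L$, and $C$ is the image of $B\cap L$.
By Lemma~\ref{lemmean}, $B$ does not accumulate at any point of $\Omega$,
so $B$ is closed in $Y=X\cup\Omega$.
Since $L\subseteq Y$ is compact, so is $B\cap L$, and the claim follows.

On $O\setminus C$, the field $V$ is $\delta$-horospherical.
Since $\delta<\ve$, this gives \eqref{m1} and \eqref{m3}.
Let $\alpha_1\le\dots\le\alpha_m$ be the eigenvalues of the symmetric part of $\nabla V$
at a point of $O\setminus C$.
Those of $\Pi(V)$ are $0,1,\dots,1$,
so \eqref{horo} and the min-max principle yield
\begin{align*}
	-\delta<\alpha_1<\delta<a-\delta<\alpha_2\le\dots\le\alpha_m<b+\delta.
\end{align*}
In particular, $\alpha_1$ is simple.
Let $\theta\in[0,\pi/2]$ be the angle between its eigenline and $V$.
Evaluating \eqref{horo} on a unit vector in that line,
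we find $a\sin^2\theta<\alpha_1+\delta<2\delta\le a\sin^2\ve$.
Thus $\theta<\ve$, and \eqref{m2} is proved.
\end{proof}

\section{Bounds for the essential spectrum}
\label{secapp}

The arguments in this section are not new; compare \cite[Sections 3 and 6]{BP20}.
The next lemma combines the inequality of Donnelly and Xavier \cite{DX84},
as sharpened in \cite{Ka94,BB01}, with the decomposition principle \cite{DL79}.

\begin{lem}\label{lemdx}
Let $F$ be a flat Riemannian vector bundle
over a complete Riemannian orbifold $P$ of dimension $n$.
Let $C\subseteq P$ be compact and $Z$ be a $C^1$ vector field on $P\setminus C$ with $|Z|\le1$.
Suppose that the eigenvalues $\beta_1\le\dots\le\beta_n$ of the symmetric part of $\nabla Z$ satisfy
\begin{align*}
	\sum_{i\le n-k}\beta_i-\sum_{i>n-k}\beta_i \ge c
\end{align*}
for a constant $c>0$.
Then $\lambda_k^{\ess}(P,F),\lambda_{n-k}^{\ess}(P,F)\ge c^2/4$.
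\end{lem}

\begin{proof}
Let $\sigma$ be a smooth $F$-valued form of degree $k$ or $n-k$
with compact support in $P\setminus C$.
In an orthonormal frame $(e_i)$, Cartan's formula reads
\begin{align*}
	d\,i_Z\sigma+i_Zd\sigma
	= \nabla_Z\sigma+\sum e_i^\flat\wedge i_{\nabla_{e_i}Z}\sigma.
\end{align*}
Take the inner product with $\sigma$ and integrate.
The first term on the right contributes $-\frac12\int|\sigma|^2\dive Z$,
and the contribution of the second depends only on the symmetric part of $\nabla Z$.
Writing $\sigma=\sum e_I^\flat\otimes\sigma_I$ pointwise
in an orthonormal eigenbasis of the latter, we obtain
\begin{align*}
	\la i_Z\sigma,d^*\sigma\ra_{L^2}+\la Z^\flat\wedge\sigma,d\sigma\ra_{L^2}
	= \frac12\int_P\sum_I\Big(\sum_{i\in I}\beta_i-\sum_{i\notin I}\beta_i\Big)|\sigma_I|^2.
\end{align*}
The bracket is at most $-c$ if $|I|=k$ and at least $c$ if $|I|=n-k$.
Since $|i_Z\sigma|^2+|Z^\flat\wedge\sigma|^2=|Z|^2|\sigma|^2$,
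the Cauchy-Schwarz inequality gives
\begin{align}\label{dx}
	\|d\sigma\|_{L^2}^2+\|d^*\sigma\|_{L^2}^2 \ge \frac{c^2}4\|\sigma\|_{L^2}^2.
\end{align}

Now let $\lambda$ belong to the essential spectrum in degree $k$ or $n-k$.
Choose smooth forms $\sigma_j$ with compact support and $L^2$-norm one
such that $\sigma_j\to0$ weakly and $(\Delta-\lambda)\sigma_j\to0$ in $L^2$.
By elliptic estimates and Rellich's theorem in orbifold charts,
$\sigma_j\to0$ in $H^1$ on compact sets.
Multiply the $\sigma_j$ by a fixed smooth function
which is $0$ near $C$ and $1$ outside of a compact set.
The Rayleigh quotients still tend to $\lambda$, and \eqref{dx} yields $\lambda\ge c^2/4$.
\end{proof}

Let $V$, $\ve$, and $C$ be as in Theorem~\ref{mainthm}, with $\ve$ small.
On $O\setminus C$, let $S$ be the symmetric part of $\nabla V$ and $v=V/|V|$.
If $O$ is hyperbolic, then $A(V)=|V|A(v)$ and $\|A(v)\|\le2$, so that
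\begin{align}\label{close}
	\|S-A(v)\|<3\ve.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thmspec}]
Lemma~\ref{lemdx} applies to $Z=V$ with the constant $(m-k-1)a-kb-m\ve$.
If $O$ is hyperbolic, the eigenvalues $0,1,2$ of $A(v)$ have multiplicities $1,m-d,d-1$.
Their sum is $m+d-2$, and the $k$ largest add up to at most $k+\min\{k,d-1\}$.
By \eqref{close}, the lemma then applies with the constant
$m+d-2-2k-2\min\{k,d-1\}-3m\ve$.
Let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsub}]
Since the immersion is proper, $P$ is complete and the preimage of $C$ is compact.
Outside of that preimage, let $Z=V^\top$ be the component of $V$ tangent to $P$.
Complex suborbifolds are minimal,
and quaternion-K\"ahler ones are totally geodesic \cite[Theorem 5]{Gr69}.
Thus $P$ is minimal in all cases, and $\dive Z$ is the trace of $S$ on $TP$.

Let $J_1,\dots,J_{d-1}$ be the complex structures on $T_xO$
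given by the imaginary units of $\mathbb F$.
They preserve $T_xP$, and
\begin{align*}
	\la A(v)u,u\ra=|u|^2-\la u,v\ra^2+\sum\la u,J_iv\ra^2.
\end{align*}
Hence the trace of $A(v)$ on $T_xP$ equals $n+(d-2)|v^\top|^2$.
This is at least $n-1$ if $d=1$ and at least $n$ if $d\ge2$.
Now use \eqref{close}, apply Lemma~\ref{lemdx} with $k=0$, and let $\ve\to0$.
(For $n=1$, there is nothing to prove.)
\end{proof}

\end{document}
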